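# A Speedup Factor of 7/3 for Partitioned-EDF on Sporadic Tasks with Constrained Deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partitioned-EDF assigns sporadic tasks to $m$ processors by first fit, in order of relative deadline, using an approximate demand bound test. For constrained deadlines, Han, Zhao, Guo and Liu bounded its speedup factor by $2.5556-1/m$, and the bound was later lowered to $2.5380-1/m$. These analyses hold for every fitting rule, so they cannot pass the asymptotic lower bound $2.5$ for arbitrary fitting. We give an analysis that uses the first-fit rule and prove a speedup factor of at most $7/3$ for every $m$. For arbitrary fitting we obtain $2.508-1/m$, by lowering the underlying uniprocessor ratio from $1.5380$ to $1.508$. Finally, we show that the factor of first fit is strictly larger than $2$ when $m$ is large.

## I. Introduction

A real-time system must be certified in advance to meet all of its deadlines. For sporadic tasks with constrained deadlines, exact certification is co-NP-hard already on one processor [1]. Efficient sufficient tests are used instead, and they are compared by their *speedup factor*: the processor speed at which the test accepts every task set that is feasible at speed one.

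The standard algorithm for $m$ identical processors is due to Baruah and Fisher [2], and we call it partitioned-EDF. They proved a speedup factor of at most $3-1/m$ for constrained deadlines. Subsequent improvements came from the bound $1+\rho-1/m$, where $\rho$ is a uniprocessor ratio defined in Section II. Chen and Chakraborty [3] showed $1.5\le\rho\le1.6322$. Han, Zhao, Guo and Liu [4] proved $\rho\le14/9$, giving the factor $2.5556-1/m$, and extended this to arbitrary deadlines in [5]. The best range known to us is $1.5026<\rho<1.5380$, due to Liu, Chen, Han, Sun and Guo [6].

The asymptotic lower bound $2.5$ of [3] suggests that little room is left. However, it concerns *arbitrary fitting*, where a task may be sent to any processor that passes the test. The algorithm stated in [2] and [4] chooses the *first* such processor. Chen [7] observed that no theoretical advantage of this choice had been shown. We establish such an advantage. Our contributions are as follows.

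1. We prove $\rho<1.508$ (Theorem 1), which narrows the range of $\rho$ by a factor of more than six. Every fitting rule therefore has speedup factor at most $2.508-1/m$ (Theorem 2).
2. Our main result is that partitioned-EDF, with its first-fit rule, has speedup factor at most $7/3$ for every $m$ (Theorem 3).
3. A standard bin-packing example gives the lower bound $2m/(m+1)$, so one might expect $2$ to be the true bound for first fit. We disprove this (Theorem 4).

The upper bounds come from assigning weights to tasks, as in the classical analysis of first-fit bin packing [8]. Our weights are integrals of the maxmin, or forced-forward, demand of [9], [10]. The lower bound uses widely separated deadlines, a device applied to other fitting rules in [11].

Section II presents the model and the weights. Section III bounds $\rho$. Section IV treats multiprocessors, Section V gives the lower bound, and Section VI concludes.

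## II. System Model and Preliminaries

A sporadic task $\tau_i=(e_i,d_i,p_i)$ has execution time $e_i$, relative deadline $d_i$ and period $p_i$. Its density is $\delta_i=e_i/d_i$ and its utilization is $u_i=e_i/p_i$. Deadlines are constrained, that is, $d_i\le p_i$. A deadline is *implicit* if $d_i=p_i$. We write $x_+=\max\{x,0\}$.

A task set is *feasible* on $m$ unit-speed processors if every legal release pattern has a preemptive schedule meeting all deadlines. Migration is allowed, but a job runs on one processor at a time, so feasibility implies $e_i\le d_i$. Our upper bounds hold against this benchmark. Our lower bound holds even against schedules without migration.

The demand bound function [12] and its approximation [13] vanish for $t<d_i$. For $t\ge d_i$ they are
$$
dbf(\tau_i,t)=\Big(\Big\lfloor\frac{t-d_i}{p_i}\Big\rfloor+1\Big)e_i,\qquad
dbf^*(\tau_i,t)=\Big(\frac{t-d_i}{p_i}+1\Big)e_i .
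$$
Both extend to sets by summation. A set $\tau$ is feasible on one processor, under EDF, if and only if $dbf(\tau,t)\le t$ for all $t>0$ [12]. For $t\ge d_i$,
$$
\frac{dbf^*(\tau_i,t)}{t}=u_i+(\delta_i-u_i)\frac{d_i}{t}, \tag{1}
$$
which is nonincreasing in $t$ and at most $\delta_i$. The uniprocessor ratio is
$$
\rho=\sup_\tau\frac{dbf^*(\tau,D)}{D},
$$
where $\tau$ is feasible on one processor and $D$ is its largest relative deadline.

**Algorithm 1 (partitioned-EDF at speed $s$ [2]).** Index the tasks so that $d_1\le d_2\le\cdots$, and let $\tau(k)$ be the set currently on processor $k$. For $i=1,2,\dots$, assign $\tau_i$ to the smallest $k\le m$ with
$$
e_i+dbf^*(\tau(k),d_i)\le s\,d_i . \tag{2}
$$
If there is no such $k$, report failure.

By (1) and $dbf\le dbf^*$, a completed assignment is schedulable by EDF at speed $s$. The speedup factor is the infimum of the speeds at which the algorithm succeeds on every feasible set. Scaling the execution times shows that such a guarantee at one speed implies the guarantee at all larger speeds.

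Let $g:[0,\infty)\to[0,\infty)$ be nonincreasing with bounded support. Define the *weight* of a task by
$$
w(\tau_i)=\sum_{k\ge0}\int_{d_i-e_i+kp_i}^{d_i+kp_i}g(t)\,dt .
$$

**Lemma 1.** If $\tau$ is feasible on $m$ unit-speed processors, then $\sum_{\tau_i\in\tau}w(\tau_i)\le m\int_0^\infty g$.

*Proof.* Let each task release jobs at $0,p_i,2p_i,\dots$, and take a schedule meeting all deadlines. The job released at $kp_i$ runs for $e_i$ time units before $d_i+kp_i$. Since $g$ is nonincreasing, its integral over these running times is at least the $k$th term of $w(\tau_i)$. Sum over all jobs, noting that at most $m$ jobs run at any time. ∎

## III. Improved Bound for the Uniprocessor Ratio

We construct a function $g$ for which each task's weight dominates its approximate demand. Put $\psi(b)=\frac12\big((1-b)_+\big)^2$, and for $0\le a\le 5/6$ let
$$
f(a)=\sup_{b>0}\Big[\frac{a}{a+b}-\psi(b)-\psi(a+2b)\Big].
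$$
The bracket is nondecreasing in $a$ and tends to $0$ as $b\to\infty$. Hence $f$ is nondecreasing and nonnegative.

**Lemma 2.** $\displaystyle\int_0^{5/6}f\le\frac{325}{1296}+0.005858$.

*Proof.* Since $\int_0^{5/6}(a-a^2/2)\,da=325/1296$, it suffices to prove $f(a)\le a-a^2/2+\xi(a)$ for the following $\xi$.

| Range of $a$ | $\xi(a)$ | Integral at most |
|---|---|---|
| $[0,\ 0.324]$ | $0$ | $0$ |
| $(0.324,\ 0.375]$ | $0.1716\,(a-0.324)$ | $0.000224$ |
| $(0.375,\ 0.485]$ | $a^2/16$ | $0.001279$ |
| $(0.485,\ 0.6]$ | $0.01472$ | $0.001693$ |
| $(0.6,\ 0.75]$ | $(8-7a)^2/960$ | $0.001691$ |
| $(0.75,\ 5/6]$ | $0.0079+0.09\,(a-0.75)$ | $0.000971$ |

Let $p=a+b$, and let $V$ be the bracket minus $(a-a^2/2)$. For $b\le1$, expansion gives
$$
V=\frac{(1-p)^2(a-b)}{2p}-\psi(a+2b).
$$
We show $V\le\xi(a)$ in four cases.

**Case 1:** $a+2b\le1$. Then $V=bq-b^2/2$, where $q=3-2p-1/p\le3-2\sqrt2$. Thus $V\le(3-2\sqrt2)^2/2<0.01472$.

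If $V>0$, then $b<2q<0.3432$, and
$$
2q-b=a+6-5p-2/p\le a+6-2\sqrt{10}<a-0.324 .
$$
Hence $V=\frac b2(2q-b)\le0.1716\,(a-0.324)_+$.

The tangents to the concave function $q$ at $p=2/3$ and $p=4/5$ give $q\le p/4$ and $q\le\frac12-\frac{7p}{16}$. Substituting $p=a+b$ and maximizing over $b$ gives $V\le a^2/16$ and $V\le(8-7a)^2/960$, respectively. The latter is below $0.0079$ on $[3/4,5/6]$. This covers every row of the table.

**Case 2:** $a+2b>1$ and $p\le1$. Here $V=(1-p)^2(a-b)/(2p)$. For fixed $a$, its positive part is nonincreasing in $b$. So the bound follows from Case 1 at $b=(1-a)/2$.

**Case 3:** $p>1$ and $b\le1$. With $x=p-1$,
$$
V\le h(a):=\max_{x\ge0}\frac{x^2(2a-1-x)}{2(1+x)} .
$$
The function $h$ vanishes for $a\le1/2$. It is nondecreasing and convex, being a maximum of nondecreasing affine functions of $a$. For $a>1/2$, the maximizer is the positive root of $2x^2+(4-2a)x=4a-2$. This gives $h(3/4)<0.0070$ and $h(5/6)<0.0154$. Therefore $h\le\xi$.

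**Case 4:** $b>1$. Both $\psi$ terms vanish, so $V$ is at most its value at $b=1$, which is nonpositive. ∎

**Theorem 1.** If $\tau$ is feasible on $m$ unit-speed processors and $D$ is its largest relative deadline, then $dbf^*(\tau,D)\le1.50796\,mD$. In particular, $\rho<1.508$.

*Proof.* Rescale time so that $D=5/6$. Define the nonincreasing function
$$
g(t)=\begin{cases}1+f(D-t),&0\le t\le D,\\ \psi(t-D),&t>D.\end{cases}
$$
Fix a task $(e,d,p)$. As in [3], consider the last of its deadlines $d+kp$ that lies in $[0,D]$. Write it as $D-a$, let $N$ be the number of its deadlines in $[0,D]$, and put $b=p-a>0$. The task's approximate demand at $D$ is $e(N+a/p)$.

Its next two deadlines are $D+b$ and $D+a+2b$. Hence its weight is at least
$$
e\big[N+f(a)+\psi(b)+\psi(a+2b)\big]\ge e(N+a/p).
$$
Summing over the tasks and applying Lemmas 1 and 2, we get
$$
\frac{dbf^*(\tau,D)}{mD}\le\frac65\Big(\frac56+\int_0^{5/6}f+\frac16\Big)<1.50796. \qquad ∎
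$$

This proof does not use the assumption $d_i\le p_i$.

## IV. Partitioned Scheduling on Multiprocessors

### A. Arbitrary fitting

The reduction in the next proof is that of [2], [3].

**Theorem 2.** If each task may be assigned to any processor satisfying (2), the speedup factor is at most $2.508-1/m$.

*Proof.* Suppose that $\tau_n$ cannot be assigned. Discard the later tasks and rescale so that $d_n=1$. Summing the $m$ violations of (2) gives
$$
ms<(m-1)e_n+dbf^*(\{\tau_1,\dots,\tau_n\},1)<m-1+1.508\,m. \qquad ∎
$$

### B. First fit

The preceding proof uses only the rejections of the last task. Under first fit, every task is rejected by all processors preceding its own, and we exploit these rejections too.

We divide the tasks into two classes. An *early* task has large weight relative to its approximate demand (Lemma 5). A *late* task may have smaller weight (Lemma 4), but its rejection shows that the preceding processors are heavily loaded. The resulting estimates telescope.

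Throughout this subsection, $s=7/3$ and all relative deadlines are at most $1$. On $[0,3/5]$, let $g$ interpolate linearly between
$$
g(0)=3,\qquad g(3/7)=2.7,\qquad g(3/5)=5/3 .
$$
Let $g(t)=1/t$ on $[3/5,1]$. For $t>1$, let $g(t)=R(t)$, where
$$
R(t)=\tfrac{16}{9}\big(\tfrac32-t\big)_+ .
$$

**Lemma 3.** The function $g$ is nonincreasing and $\int_0^\infty g<s$. Moreover:

- (a) $g(t)\ge R(t)$ for all $t\ge0$.
- (b) $g(t)\ge1/\max\{t,3/8\}$ for $0\le t\le1$.
- (c) $g(\frac37-x)=2.7+0.7x$ for $0\le x\le\frac37$, and $g(\frac37+x)\ge2.7-\frac{217}{36}x$ for $0\le x\le\frac47$.

*Proof.* Monotonicity holds because $R(1)=8/9<1$. Also
$$
\int_0^\infty g=\frac{171}{140}+\frac{131}{350}+\ln\frac53+\frac29<2.329<s .
$$
For (a), check the three interpolation points, and use $t(\frac32-t)\le\frac9{16}$ on $[3/5,1]$.

For (b), we have $g\ge2.7>8/3$ on $[0,3/7]$. On $[3/7,3/5]$, the linear function $g$ dominates the convex function $1/t$ at both endpoints, hence throughout.

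For (c), the two linear pieces have slopes $-0.7$ and $-217/36$. The second meets $1/t$ at $t=3/5$ and decreases faster from there on. ∎

Let $A(e,d)$ be the average of $g$ over $[d-e,d]$, with $A(0,d)=g(d)$. This is nondecreasing in $e$. The first job of a task $(e,d,p)$ contributes $eA(e,d)$ to its weight.

Call the task **late** if $7d-4e\ge3$, and **early** otherwise. Put
$$
\beta(T)=\frac34+\frac{7T}{12},
$$
so that $\beta(3/7)=1$ and $\beta(1)=4/3$. A task is late exactly when $sd-e\ge\beta(d)$. In that case $d>3/7$.

**Lemma 4.** If $0<e\le d\le1$ and $7d-4e\ge3$, then $A(e,d)\ge s/(sd-e)$. Consequently, a late task of density $\delta$ has weight at least $s\delta/(s-\delta)$.

*Proof.* Let $M$ be the average of $\max\{t,3/8\}$ over $[d-e,d]$. Lemma 3(b) and Jensen's inequality give $A(e,d)\ge1/M$. It suffices to prove
$$
M\le\frac{sd-e}{s}=d-\frac{3e}{7}.
$$
If $d-e\ge3/8$, then $M=d-e/2$ and the claim holds.

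Otherwise write $d=\frac38+re$, with $r<1$. Since $e\le1$,
$$
re\ge\frac3{56}+\frac{4e}7\ge\frac{5e}8,
$$
so $r\ge5/8$. Now $M=\frac38+r^2e/2$, and the claim becomes $r-r^2/2\ge3/7$. This holds on $[5/8,1]$, where the left side is at least $55/128$. ∎

**Lemma 5.** If $\tau_j$ is early and $\max\{d_j,3/7\}\le T\le1$, then
$$
w(\tau_j)\ge\frac{s}{\beta(T)}\,dbf^*(\tau_j,T).
$$

*Proof.* Write $\tau_j=(e,d,p)$. After multiplication by $\beta(T)$, both sides are affine in $T$. We may therefore assume that $T=1$ or $T=\max\{d,3/7\}$.

We first estimate the jobs after the first one. Let $y=\frac32-d+\frac e2$. By Lemma 3(a) and convexity of $R$, job $k\ge1$ contributes at least $\frac{16}9e(y-kp)_+$. The trapezoid rule overestimates the integral of a convex function, so
$$
\frac{y^2}2=\int_0^\infty(y-t)_+\,dt\le p\Big(\frac y2+\sum_{k\ge1}(y-kp)_+\Big).
$$
It follows that
$$
\frac{w(\tau_j)}e\ge A(e,d)+\frac89y^2\Big(\frac1p-\frac1y\Big)_+ . \tag{3}
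$$
For both values of $T$,
$$
\frac89y^2\ge\frac89\Big(\frac12+(1-d)\Big)^2\ge\frac{16}9(1-d)\ge\frac74(1-d)\ge\frac{s(T-d)}{\beta(T)}\ge0 .
$$
In view of (3), the lemma therefore follows from
$$
A(e,d)\ge\frac s{\beta(T)}\Big(1+\frac{T-d}y\Big). \tag{4}
$$
This inequality no longer involves the period.

For fixed $d$, decreasing $e$ can only decrease the left side of (4) and increase the right side. As the task is early, it suffices to prove (4) at $e=\max\{0,(7d-3)/4\}$.

**Case 1:** $d\le3/7$ and $e=0$. Then $A=3-0.7d$ and $y=\frac32-d$. Multiply (4) by $y$.

- For $T=3/7$, it becomes $\frac{37}{60}d+0.7d^2\ge0$.
- For $T=1$, it becomes $0.125-0.55d+0.7d^2\ge0$, which holds because the discriminant is negative.

**Case 2:** $d>3/7$ and $e=(7d-3)/4$. Then $sd-e=\beta(d)$, so for $T=d$ inequality (4) is Lemma 4.

Let $T=1$. We have
$$
[d-e,\,d]=\Big[\frac37-\frac{3e}7,\ \frac37+\frac{4e}7\Big],\qquad y=\frac{15-e}{14}.
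$$
By Lemma 3(c),
$$
A(e,d)\ge2.7+\frac e2\Big(0.7\cdot\frac9{49}-\frac{217}{36}\cdot\frac{16}{49}\Big)\ge2.7-0.92e .
$$
The right side of (4) equals $\frac74+\frac{14(1-e)}{15-e}$. So it suffices to have $(0.95-0.92e)(15-e)\ge14(1-e)$, that is,
$$
0.25-0.75e+0.92e^2\ge0 .
$$
This quadratic also has negative discriminant. ∎

We can now prove the main result.

**Theorem 3.** For every $m$, Algorithm 1 at speed $7/3$ succeeds on every constrained-deadline task set that is feasible on $m$ unit-speed processors. Its speedup factor is thus at most
$$
\min\Big\{\frac73,\ 2.508-\frac1m\Big\}.
$$

*Proof.* The second bound is Theorem 2. For the first, suppose that the algorithm fails on $\tau_n$. Discard the later tasks and rescale so that $d_n=1$. Since $e_n\le1$, the task $\tau_n$ is late. Regard it as placed on a fictitious processor $m+1$.

For $0\le k\le m$, define
$$
\kappa_k=\max\{\,s-\delta_i:\ \tau_i\text{ is late and is placed on a processor of index greater than }k\,\}.
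$$
Then $s\ge\kappa_0\ge\kappa_1\ge\dots\ge\kappa_m=s-e_n$.

Fix $k\ge1$. Let $\tau_i$ attain $\kappa_k$, and put $T=d_i\in(3/7,1]$. By the first-fit rule, processor $k$ rejected $\tau_i$. Let $S$ be the set of tasks on processor $k$ at that moment. Their deadlines are at most $T$, and
$$
dbf^*(S,T)>sT-e_i=\kappa_kT\ge\beta(T). \tag{5}
$$
We claim that every $\tau_j\in S$ satisfies
$$
w(\tau_j)\ge\frac{s}{\kappa_{k-1}T}\,dbf^*(\tau_j,T). \tag{6}
$$
If $\tau_j$ is early, this follows from Lemma 5, since $\beta(T)\le\kappa_kT\le\kappa_{k-1}T$. If $\tau_j$ is late, then $s-\delta_j\le\kappa_{k-1}$ by definition, and $dbf^*(\tau_j,T)\le\delta_jT$ by (1). In this case (6) follows from Lemma 4.

By (5) and (6), the tasks on processor $k$ have total weight greater than
$$
s\,\frac{\kappa_k}{\kappa_{k-1}}\ge s+s\ln\frac{\kappa_k}{\kappa_{k-1}} .
$$
Summing over $k=1,\dots,m$, the assigned tasks have total weight greater than
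$$
sm+s\ln\frac{\kappa_m}{\kappa_0}\ge sm-s\ln\frac s{s-e_n}.
$$
The failing task makes up the deficit. By Lemma 4,
$$
w(\tau_n)\ge\frac{se_n}{s-e_n}\ge s\ln\frac s{s-e_n}.
$$
Thus the total weight exceeds $sm>m\int_0^\infty g$, contradicting Lemma 1. ∎

## V. Lower Bound for First Fit

Consider $m$ tasks $(1,m+1,m+1)$ followed by $m$ tasks $(m,m+1,m+1)$. They can be partitioned onto $m$ unit-speed processors, but first fit needs speed $2m/(m+1)$. We now show that the limiting value $2$ can be exceeded.

**Theorem 4.** For every $m\ge3.6\cdot10^6$, the speedup factor of Algorithm 1 is strictly greater than $2$. This holds even for task sets that can be partitioned onto $m$ unit-speed processors.

*Proof.* It suffices to make the algorithm fail at speed $2$. Rejections are strict inequalities and there are finitely many, so the run is unchanged at a slightly larger speed.

**Conventions.** We reserve the word *processor* for the algorithm, and call the unit-speed processors of the feasible partition *hosts*. The *level* of either at time $t$ is the approximate demand of its current tasks divided by $t$. A processor accepts a task when its level at the task's deadline, plus the task's density, is at most $2$.

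Tasks come in rounds. The tasks of a round have a common deadline and are indexed in the order listed. To *fill* a processor is to list tasks that raise its level to exactly $2$. If processors are filled in increasing order from the first, first fit places these tasks as intended. This remains true if a task is cut into pieces with the same deadline and period. Such tasks can therefore be spread evenly over any collection of hosts.

Put $\alpha=10^5$ and $n=9\alpha$, so that $m\ge4n$. Fix a small $\varepsilon>0$, and let
$$
P_j=\varepsilon\quad(j\le n),\qquad P_j=4^{n-j}\varepsilon\quad(n<j<m).
$$
Name the $m$ hosts $H_0$, $H_{n+1},\dots,H_{m-1}$ and $G_1,\dots,G_n$.

**Preparatory rounds.** Each preparatory deadline is $\lambda$ times the deadline of the next round, and the last is $\lambda$. A *transient* task with deadline $d$ has period $d/\lambda$. By (1), from the next round on, a preparatory task contributes its utilization plus $O(\lambda)$ to any level. In particular, a transient task contributes $O(\lambda)$. We choose $\lambda$ after $\varepsilon$, small enough to preserve all strict inequalities below, and omit these errors.

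*Round A.* Fill processors $1,\dots,n$. Give each an implicit-deadline task of utilization $\varepsilon$, and let the rest be transient. Put the former tasks on $H_0$, whose level is $n\varepsilon<1$. Spread the transient tasks over $H_{n+1},\dots,H_{m-1}$, whose levels are at most $2n/(3n-1)<0.7$.

*Round $B_k$, for $k=n+1,\dots,m-1$.* List tasks $j=1,\dots,k$ of density $1-P_j/3$. Task $k$ has utilization $P_k$, and the others are transient.

Inductively, each processor $i<k$ starts the round at level $P_i$. Task $j$ goes to processor $j$, because each processor $i<j$ has by then reached level $1+2P_i/3$, and
$$
(1+2P_i/3)+(1-P_j/3)>2 . \tag{7}
$$
Host task $k$ on $H_k$. For $n\le j\le k-2$, host task $j$ on $H_{j+1}$, whose level becomes $P_{j+1}+1-P_j/3=1-P_j/12<1$. Put the remaining $n$ tasks on $G_1,\dots,G_n$, one on each.

*Round C.* Fill processors $1,\dots,n$ again. Give each of processors $\alpha+1,\dots,n$ an implicit-deadline task of utilization $\pi=0.000401$, and let everything else be transient. Spread the former tasks over $G_1,\dots,G_{\alpha-4}$. Host the transient tasks as in Round A. All host levels stay below $1$.

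**Main rounds.** Let $x=0.9967$.

*Deadline 1.* Fill each of processors $1,\dots,\alpha$ with the tasks $(x,1,2)$ and $(z_1,1,1000)$.

*Deadline 2.* Fill each of them again with $(x,2,2)$ and $(z_2,2,1000)$.

The filling conditions determine $z_1$ and $z_2$. Up to $O(\varepsilon)$,
$$
z_1=2-x=1.0033,\qquad z_2=4-2.5x-1.001z_1=0.5039467 .
$$
At time $1000$, each of these processors has approximate demand at least
$$
1000.5\,x+1.999\,z_1+1.998\,z_2>1000.21 .
$$

*Deadline 1000.* List the following implicit-deadline tasks.

1. First list $8\alpha$ tasks of density $0.9998$. Processors $1,\dots,\alpha$ reject them, since their levels exceed $1.0002$. Each of processors $\alpha+1,\dots,n$ accepts exactly one, since $\pi+0.9998>1.0002$.
2. Next list tasks $j=n+1,\dots,m-1$ of density $1-P_j/3$. The first $n$ processors reject them when $\varepsilon$ is small. By (7), task $j$ goes to processor $j$.
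3. Finally list three tasks of density $1-P_{m-1}/3$. All processors before $m$ reject them, and processor $m$ accepts only two.

Hence the algorithm fails.

**Hosting the main rounds.** Spread the tasks of period $2$ over $G_1,\dots,G_{\alpha-4}$. The pair $(x,1,2),(x,2,2)$ has demand bound function $x\lfloor t\rfloor$. Including the tasks from Round C, the demand on each of these hosts at time $t$ is at most
$$
\frac{x\alpha+8\alpha\pi}{\alpha-4}\,t=\frac{99990.8}{99996}\,t<t .
$$

Give each of the next $8\alpha$ hosts $G_i$ one task from item 1 and an equal share of the tasks with execution times $z_1$ and $z_2$. This share has total execution time $(z_1+z_2)/8<0.19$. All these tasks have period $1000$. Their total execution time is below $999.99$, and the short tasks have deadlines at least $1$. Their demand is therefore at most $0.99999\,t$ for every $t$.

For $j\le m-2$, host task $j$ of item 2 on $H_{j+1}$, whose level is again $1-P_j/12$. Four hosts $G_i$ remain. They take the last task of item 2 and the three tasks of item 3, one each.

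Every host has level below $1$ at each preparatory deadline. By (1), it satisfies $dbf(\cdot,t)\le t$ for $t<1$. The estimates just given cover $t\ge1$, with slack that absorbs the $O(\lambda)$ errors. The partition is therefore feasible. ∎

## VI. Conclusion and Future Work

For constrained deadlines, the speedup factor of partitioned-EDF is at most $\min\{7/3,\ 2.508-1/m\}$. This improves the bounds of [4] and [6] for every $m$. For large $m$, it also shows that first fit has a strictly better worst case than arbitrary fitting.

We have not determined the exact constants. The supremum over $m$ of the first-fit speedup factor lies in $(2,\,7/3]$. Together with the lower bound of [6], Theorem 1 gives $1.5026<\rho<1.508$.

The proof of Theorem 3 uses one rejection per processor and one weight function for all inputs. Using several rejections together, or adapting the weights to the run of the algorithm, may give a smaller bound. It also remains open whether $7/3$ holds for arbitrary deadlines.
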